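\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\wh{\widehat}
\def\eref#1{Eq.~(\ref{#1})}
\def\Cas{\mathcal{C}}

\begin{document}

\title{Elementary proofs in conformal partial wave analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the formulae of Neumann, Rehren and Wallenhorst for
intertwining differential operators in four dimensions and for chiral
$n$-point partial waves. No property of special functions is used.
\end{abstract}

\section{Introduction}

A conformal correlation function splits into partial waves when projections
onto irreducible representations are inserted between the fields. The
coefficients of this decomposition carry the operator product expansion, and
Hilbert space positivity imposes inequalities on them. To extract them, one
needs either the partial waves themselves, or operators which single out one
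representation at a time.

Neumann, Rehren and Wallenhorst \cite{NRW} supplied a tool of each kind.
Their Proposition~1 is a power series for all chiral $n$-point partial waves.
Their Propositions~2 and~3, which they present as the main result, determine
the differential operators that map a product of two scalar fields of equal
dimension in four spacetime dimensions (4D) to a symmetric traceless tensor
field. We prove all three statements, keeping their numbering.

\smallskip

The chiral series is obtained in \cite{NRW} by extrapolation from $n\le6$. It
is then confirmed by reducing $n$ points to $n-1$, with the help of chiral
intertwiners and Euler's integral. Later derivations use shadow integrals
\cite{Ros}, iterated operator product expansions with resummations \cite{FMS}
(for all channels), or oscillator representations \cite{AHHW}, each with an
induction on $n$. In \cite{Ros}, the Casimir equations serve as a subsequent
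check. In Sect.~\ref{chiral} we solve these equations directly. A Casimir
operator sees only three factors of each term of the series, and it maps that
term to a combination of itself and one neighbour. The coefficients can
therefore be read off, for all $n$ at once. The action of Casimir operators on
products of powers of distances is familiar from Mellin amplitudes
\cite{FKPRR}; we use a one-dimensional version of that idea.

\smallskip

The 4D operators are characterized by a vector equation for their symbols.
This step (Proposition~2) is a standard argument, see \cite{OR} and the
F-method \cite{KP}, and we claim no novelty for it. The work lies in solving
the equation. In \cite{NRW} it is converted into three second order equations
in ratios of Lorentz invariants. These are treated with the hypergeometric
differential equation, a reflection symmetry of its solutions, and two
contiguous relations. The same kind of problem arises for double-trace
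primaries \cite[App.~F]{Pen}; tensor rank zero is the subject of
\cite{OR,CLY}.

In Sect.~\ref{inter} we also split the vector equation into three components,
but we expand the symbol in powers of the \emph{total} derivative along a null
polarization vector. One component then expresses each coefficient by the
next one. By the commutation relation \eref{comm}, the other two need only be
imposed on the leading coefficient, where they are the recursion of
\cite{NRW}. Hypergeometric functions appear only as a name for the result.
Apart from calculus, we use two classical facts about polynomials, stated where
they are needed.

Sect.~\ref{count} is a supplement on which the proofs do not depend. It solves
the recursion, and shows that the operators exist for all even twists and all
ranks, but are not always unique.

\section{Chiral $n$-point partial waves}
\label{chiral}

Let $n\ge3$, and consider chiral fields $\phi_i$ of dimensions $d_i$ at points
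$x_1>\dots>x_n$. Between $\phi_i$ and $\phi_{i+1}$ we insert the projection
onto dimension $a_i$, where $a_1=d_1$ and $a_{n-1}=d_n$. We set $a_0=a_n=0$
and $x_{ij}=x_i-x_j$. On the first $i$ variables, $sl(2,\mathbb R)$ and its
Casimir operator act by
\[
J_r=\sum_{j\le i}\big(x_j^{r+1}\partial_j+(r+1)d_jx_j^r\big)\quad(r=-1,0,1),
\qquad \Cas_i=J_0^2-J_0-J_1J_{-1}.
\]
A partial wave $W$ is a conformally covariant solution of
\begin{equation}\label{cas}
\Cas_iW=a_i(a_i-1)\,W\qquad(2\le i\le n-2);
\end{equation}
for $i=1$ and $i=n-1$ these equations follow from covariance.

To specify its leading behaviour, take any sequence $h=(h_0,\dots,h_n)$ that
agrees with $a$ at the places $0,1,n-1,n$, and put
\begin{equation}\label{mono}
M_h=\prod_{j=1}^{n-2}x_{j,j+2}^{-(h_j+h_{j+1}-d_{j+1})}
\prod_{j=1}^{n-1}x_{j,j+1}^{-(d_j+d_{j+1}-h_{j-1}-h_{j+1})}.
\end{equation}
The exponents of the factors containing $x_j$ add up to $-2d_j$, so $M_h$ is
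covariant. Raising $h_{k+1}$ by one multiplies $M_h$ by the cross ratio
\[
u_k=\frac{x_{k,k+1}\,x_{k+2,k+3}}{x_{k,k+2}\,x_{k+1,k+3}}\qquad(1\le k\le n-3).
\]
The normalized partial wave is the solution of the form $W=M_a\,f(u)$, with
$f$ a power series and $f(0)=1$. These are the leading powers used in
\cite{NRW}. We recall their origin at the end of the section.

\medskip

\noindent{\bf Proposition 1:} {\it Let $2a_i\notin\{0,-1,-2,\dots\}$ for
$2\le i\le n-2$, so that the denominators below do not vanish. Then \eref{cas}
has exactly one solution of this form. With $\ell_0=\ell_{n-2}=0$, it is
\begin{equation}\label{wave}
W=M_a\sum_{\ell_1,\dots,\ell_{n-3}\ge0}\;
\prod_{j=1}^{n-2}(a_j+a_{j+1}-d_{j+1})_{\ell_{j-1}+\ell_j}\;
\prod_{k=1}^{n-3}\frac{u_k^{\ell_k}}{\ell_k!\,(2a_{k+1})_{\ell_k}}\,.
\end{equation}}

For the proof, we compute $\Cas_iM_h$. Give each factor $(x-y)^{-m}$ of $M_h$
the dimension $m/2$ at both of its points. These dimensions add up to $d_j$ at
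$x_j$, so by the Leibniz rule the $J_r$ act on $M_h$ as on a tensor product of
its factors. A factor with both points among $x_1,\dots,x_i$ is a 2-point
function and is annihilated by the $J_r$. So is a factor with neither point
among them.

If only $x$ is among the first $i$ points, then $g=(x-y)^{-m}$ has the Casimir
value $\frac m2(\frac m2-1)$, and
\[
(J_{-1},J_0,J_1)\,g=-\frac m{x-y}\,\Big(1,\frac{x+y}2,xy\Big)\,g .
\]
For two such factors, the mixed term
$2J_0\otimes J_0-J_1\otimes J_{-1}-J_{-1}\otimes J_1$ of the Casimir operator
therefore gives the multiplier
\begin{equation}\label{pair}
mm'\,\frac{\frac12(x+y)(x'+y')-xy-x'y'}{(x-y)(x'-y')}
=mm'\Big(\frac12-\frac{(x-x')(y-y')}{(x-y)(x'-y')}\Big).
\end{equation}
In $M_h$ there are three such factors, the powers of $x_{i-1,i+1}$,
$x_{i,i+1}$ and $x_{i,i+2}$. Their values of $m$ add up to $2h_i$, so the
constant terms add up to $h_i(h_i-1)$. The cross ratio in \eref{pair} vanishes
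when the two factors share a point. For the one remaining pair it is
$u_{i-1}$. Hence
\begin{equation}\label{twoterm}
\Cas_iM_h=\big[h_i(h_i-1)-(h_{i-1}+h_i-d_i)(h_i+h_{i+1}-d_{i+1})\,u_{i-1}\big]M_h .
\end{equation}

Now write $f=\sum_\ell c_\ell u^\ell$ and $b_j=a_j+a_{j+1}-d_{j+1}$. We have
$M_au^\ell=M_h$ with $h_{k+1}=a_{k+1}+\ell_k$. By \eref{twoterm}, \eref{cas}
for $i=k+1$ says exactly that
\[
\ell_k(2a_{k+1}+\ell_k-1)\,c_\ell
=(b_k+\ell_{k-1}+\ell_k-1)(b_{k+1}+\ell_k+\ell_{k+1}-1)\,c_{\ell-1_k}
\]
whenever $\ell_k\ge1$, where $1_k$ is the $k$-th unit vector. These relations
determine all $c_\ell$ from $c_0=1$. The coefficients in \eref{wave} satisfy
them, because $(b)_s=(b+s-1)(b)_{s-1}$. This proves the proposition.
\hfill$\square$

\medskip

We add two comments. First, the series converges when all $|u_k|<\frac14$.
Indeed, $|(b)_s|/s!$ and $s!/|(2a)_s|$ grow at most polynomially in $s$, and
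$(s+s')!\le2^{s+s'}s!\,s'!$. Thus $|c_\ell|$ is bounded by a polynomial in
$\ell$ times $4^{\ell_1+\dots+\ell_{n-3}}$.

Second, the form $M_af(u)$ is the one dictated by the projections. Put
$x_1=\infty$ and $x_n=0$. The $i$-th projection is a sum over states of
weights $a_i,a_i+1,\dots$. By scale covariance, the projected correlation is
therefore $\prod_{i=2}^{n-1}x_i^{a_{i-1}-d_i-a_i}$ times a power series in
$q_k=x_{k+2}/x_{k+1}$, $1\le k\le n-3$. In this frame $M_a$ is the same
monomial times $1+O(q)$, and $u_k=q_k(1+O(q))$ is an invertible change of
variables. So the projected correlation is $M_a$ times a power series in $u$,
and the recursion shows that it is a multiple of \eref{wave}.

\section{Intertwining operators in four dimensions}
\label{inter}

A symmetric traceless tensor of rank $L$ is encoded by a harmonic polynomial,
homogeneous of degree $L$ in a vector $v$. On tensor fields of twist $2\kappa$,
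that is, of dimension $\Delta=2\kappa+L$, the conformal generators
$t^{\kappa L}$ are
\[
\partial,\quad (x\partial)+\Delta,\quad x\wedge\partial+v\wedge\partial_v,\quad
2x(x\partial)-x^2\partial+2\big(v(x\partial_v)-(xv)\partial_v\big)+2\Delta x .
\]
The generators $t^d$ on scalar fields of dimension $d$ have $\Delta=d$ and no
$v$-terms. Let $\iota$ denote restriction to $x_1=x_2=x$. The problem of
\cite{NRW} is to find the operators $\wh E=E\circ(x_{12}^2)^d$, with $E$ a
differential operator with values in tensors of rank $L$, such that
\begin{equation}\label{itw}
\iota\circ\wh E\circ(t^d_{x_1}+t^d_{x_2})=t^{\kappa L}_x\circ\iota\circ\wh E
\end{equation}
for all generators. They act on functions that become smooth after
multiplication by $(x_{12}^2)^d$. The condition for translations means that
$\iota\circ E$ has constant coefficients. We may thus take
$E=E(\partial_1,\partial_2,v)$, with a polynomial symbol $E(\xi_1,\xi_2,v)$ that
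is harmonic and homogeneous of degree $L$ in $v$. We write
$\nabla_i=\partial/\partial\xi_i$ and $N_i=(\xi_i\nabla_i)$.

\smallskip

The four kinds of vector fields $t^0_{x_1}+t^0_{x_2}$ multiply $x_{12}^2$ by
$0$, $2$, $0$ and $2(x_1+x_2)$, respectively. Hence
$(x_{12}^2)^d\circ(t^d_{x_1}+t^d_{x_2})=(t^0_{x_1}+t^0_{x_2})\circ(x_{12}^2)^d$,
and we may assume $d=0$. Conjugation by a translation leaves $\iota\circ E$
unchanged and maps the conformal Lie algebra to itself, so it suffices to
impose \eref{itw} at $x=0$. It also suffices to test it on the exponentials
$e^{(\xi_1x_1)+(\xi_2x_2)}$, on which $\partial_i$ acts as $\xi_i$ and
multiplication by $x_i$ acts as $\nabla_i$.

For the dilation, this gives $(N_1+N_2)E=(2\kappa+L)E$. For the Lorentz
generators, it gives $-\sum_i\xi_i\wedge\nabla_iE=v\wedge\partial_vE$. For the
special conformal generators, the left side is
$\sum_i(2N_i\nabla_i-\xi_i\nabla_i^2)E$, and the right side vanishes at $x=0$.
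We have shown:

\medskip

\noindent{\bf Proposition 2:} {\it \eref{itw} holds if and only if the symbol
$E$ is Lorentz invariant, is homogeneous of degree $2\kappa+L$ in
$(\xi_1,\xi_2)$, and satisfies
\begin{equation}\label{special}
\big(2N_1\nabla_1-\xi_1\nabla_1^2+2N_2\nabla_2-\xi_2\nabla_2^2\big)E=0 .
\end{equation}}

To solve this equation, we use two classical facts.

(a) Every polynomial $Q(v)$ is uniquely of the form $[Q]_0+v^2Q'$, with $Q'$ a
polynomial and $[Q]_0$ a harmonic polynomial \cite[Ch.~IV]{SW}. In particular,
a harmonic polynomial is determined by its values on the complex cone $v^2=0$.

(b) A Lorentz invariant polynomial in three vectors in 4D is a polynomial in
their six scalar products, and these are algebraically independent
\cite[Ch.~II]{Weyl}.

Since \eref{special} contains no $v$-derivatives, we may work on the cone
$v^2=0$. There $E$ is a polynomial in the five independent variables
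\[
A=\xi_1^2,\quad B=\xi_2^2,\quad C=(\xi_1\xi_2),\quad
w=(v\xi_1)+(v\xi_2),\quad z=(v\xi_2),
\]
of the form
\begin{equation}\label{expand}
E=\sum_{j=0}^L e_j(A,B,C)\,z^jw^{L-j},
\end{equation}
with $e_j$ homogeneous of degree $\kappa$. So $\kappa$ must be a non-negative
integer. If $(\kappa,L)=(0,1)$, every linear combination of $w$ and $z$ solves
\eref{special}; from now on we leave this trivial case aside.

Let $\theta_A=A\partial_A$ and so on, and let $N=2\theta_B+\theta_C$, which
counts the degree in $\xi_2$ of a monomial in $A,B,C$. Then
$N_1=2\theta_A+\theta_C+(w-z)\partial_w$ and $N_2=N+\theta_z+z\partial_w$. With
subscripts on $E$ denoting derivatives, the chain rule gives
\begin{align*}
\nabla_1E&=2\xi_1E_A+\xi_2E_C+vE_w,\\
\nabla_2E&=2\xi_2E_B+\xi_1E_C+v(E_w+E_z),\\
\nabla_1^2E&=4(2+N_1-\theta_A)E_A+BE_{CC}+2zE_{Cw}.
\end{align*}
The vectors $v,\xi_1,\xi_2$ are generically linearly independent, so their
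coefficients in \eref{special} must vanish separately. We take them in turn.

\smallskip

{\it The coefficient of $v$} is twice
\[
(N_1+N_2)E_w+N_2E_z=(2\kappa+L-1+\theta_z)E_w+(N+\theta_z)E_z .
\]
It vanishes if and only if
\begin{equation}\label{down}
(L-j)(2\kappa+L-1+j)\,e_j=-(j+1)(N+j)\,e_{j+1}\qquad(0\le j<L).
\end{equation}
The numerical factor on the left is positive. Hence $e_L$ is arbitrary and
determines the other coefficients:
\begin{equation}\label{ej}
e_j=\frac{(-L)_j\,(2\kappa+L-1)_j}{j!}\;(N+j)_{L-j}\,P ,
\end{equation}
where $P=(-1)^Le_L/(2\kappa+L-1)_L$. Assume this from now on.

\smallskip

{\it The coefficient of $\xi_1$} is
\[
4(N_1+1)E_A-\nabla_1^2E+2N_2E_C=\sum_j(R_je_j)\,z^jw^{L-j},
\]
where
\[
R_j=4(\theta_A-1)\partial_A+2(N+j)\partial_C-B\partial_C^2 .
\]
The first and last terms of $R_j$ commute with $N$, while
$\partial_CN=(N+1)\partial_C$. Therefore
\begin{equation}\label{comm}
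R_j\,(N+j)=(N+j)\,R_{j+1}.
\end{equation}
By \eref{down}, $R_{j+1}e_{j+1}=0$ now implies $R_je_j=0$. Thus the
coefficient of $\xi_1$ vanishes if and only if $R_LP=0$.

\smallskip

{\it The coefficient of $\xi_2$} requires no new calculation. The exchange
$\xi_1\leftrightarrow\xi_2$ preserves the operator in \eref{special}, and hence
the vanishing of the coefficient of $v$. It fixes $w$, and at $w=0$, where
$E=e_Lz^L$, it sends $z$ to $-z$. So it replaces $P(A,B,C)$ by
$(-1)^LP(B,A,C)$. The last condition is therefore that $R_L$ also annihilates
$P(B,A,C)$.

\smallskip

It remains to write out the result. Put $P=\sum c_{mn}A^mB^nC^{\kappa-m-n}$. On
the term with indices $m,n$, the operator $N$ in \eref{ej} is the number
$\kappa-(m-n)$. Comparing coefficients in the two conditions on $P$, we obtain:

\medskip

\noindent{\bf Proposition 3:} {\it Let $\kappa,L\ge0$ be integers,
$(\kappa,L)\ne(0,1)$. The solutions of \eref{itw} are precisely the operators
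\[
\wh E=\sum_{m+n\le\kappa}c_{mn}\,(\partial_1\partial_2)^{\kappa-m-n}\,
\square_1^m\square_2^n
\Big[(v\partial_1+v\partial_2)^L
f_{\kappa L;m-n}\Big(\frac{v\partial_1-v\partial_2}{v\partial_1+v\partial_2}\Big)\Big]_0
\circ(x_{12}^2)^d ,
\]
where
\begin{equation}\label{f}
f_{\kappa L;\delta}(r)=\sum_{j=0}^L\frac{(-L)_j(2\kappa+L-1)_j}{j!}\,
(\kappa-\delta+j)_{L-j}\Big(\frac{1-r}2\Big)^j ,
\end{equation}
and where, for all $m,n\ge0$ with $k:=\kappa-m-n\ge1$,
\begin{equation}\label{rec}
\begin{aligned}
4(m^2-1)\,c_{m+1,n}+2k(L+\kappa-1-m+n)\,c_{mn}-k(k+1)\,c_{m,n-1}&=0,\\
4(n^2-1)\,c_{m,n+1}+2k(L+\kappa-1+m-n)\,c_{mn}-k(k+1)\,c_{m-1,n}&=0.
\end{aligned}
\end{equation}
Coefficients with a negative index are zero.}

\medskip

By the definition of the hypergeometric series, \eref{f} is the polynomial
\[
(\kappa-\delta)_L\cdot{}_2F_1\Big(-L,L+2\kappa-1;\kappa-\delta;\frac{1-r}2\Big)
\]
of \cite{NRW}, written so that it also makes sense at $\delta=\kappa$, and
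\eref{rec} is the recursion found there. Twist zero, which is treated
separately in \cite{NRW}, is included.

\section{Application: Counting the intertwiners}
\label{count}

For large $\kappa$, the system (\ref{rec}) has more equations than unknowns,
and its leading coefficients vanish at $m=1$ and $n=1$. One may therefore ask
how many solutions it has. For $L=0$, Case, Lin and Yuan \cite{CLY} obtained
two-term recursions by using the Laplacian of the product in place of the mixed
derivative. Since Sect.~\ref{inter} has reduced every rank to a scalar
polynomial $P$, their device applies for all $L$.

Put $S=(\xi_1+\xi_2)^2=A+B+2C$ and
$P=\sum\gamma_{mn}A^mB^nS^{\kappa-m-n}$. In the variables $A,B,S$, the
derivatives $\partial_A,\partial_B,\partial_C$ become $\partial_A+\partial_S$,
$\partial_B+\partial_S$, $2\partial_S$, and
\[
\tfrac14R_L=(\theta_A-1)\partial_A+(L-1+2\theta_A+2\theta_B+\theta_S)\partial_S .
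\]
With $g_t=(\kappa-t)(\kappa+L+t-2)$, \eref{rec} is thus equivalent to
\begin{equation}\label{rec2}
(m^2-1)\,\gamma_{m+1,n}=-g_{m+n}\,\gamma_{mn}=(n^2-1)\,\gamma_{m,n+1}
\qquad(m+n<\kappa).
\end{equation}
For $\kappa=0$ there is no condition, and for $\kappa=1$ we get
$\gamma_{10}=\gamma_{01}=(L-1)\gamma_{00}$.

Let $\kappa\ge2$. Then $g_t\neq0$ for $0\le t<\kappa$, except that $g_0=0$ when
$(\kappa,L)=(2,0)$. The left equation, first with $m=1$ and then with $m=0$,
gives $\gamma_{1n}=\gamma_{0n}=0$ for $n\le\kappa-2$, except that $\gamma_{00}$
stays free when $(\kappa,L)=(2,0)$. The same holds with the indices exchanged.

For $\kappa=2$, the only further condition is $\gamma_{11}=0$. For $\kappa=3$,
the remaining equations express the four coefficients with $m+n=3$ by
$\gamma_{20}$ and $\gamma_{02}$. For $\kappa\ge4$, the right equation with
$n\ge\kappa-2\ge2$ extends $\gamma_{0n}=\gamma_{1n}=0$ to all $n$, and likewise
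$\gamma_{m0}=\gamma_{m1}=0$. The equations with $m,n\ge2$ then determine all
coefficients from $\gamma_{22}$, and taking ratios shows that the coefficients
displayed below satisfy them. Hence:

\medskip

\noindent{\bf Proposition 4:} {\it For $(\kappa,L)\ne(0,1)$, a basis of the
intertwiners is obtained from Eqs.~(\ref{expand}) and (\ref{ej}), by taking
harmonic parts, with the following polynomials $P$:
\begin{align*}
\kappa=0:&\quad 1;\\
\kappa=1:&\quad S+(L-1)(A+B);\\
\kappa=2:&\quad A^2,\quad B^2,\quad\text{and in addition $S^2$ if $L=0$};\\
\kappa=3:&\quad A^2\big(3S+(L+3)(3B-A)\big),\quad B^2\big(3S+(L+3)(3A-B)\big);\\
\kappa\ge4:&\quad\sum_{\substack{m,n\ge2\\ m+n\le\kappa}}
\frac{(-1)^{m+n}\,(\kappa+L+m+n-3)!}{m!\,(m-2)!\,n!\,(n-2)!\,(\kappa-m-n)!}\;
A^mB^nS^{\kappa-m-n}.
\end{align*}}

In particular, an intertwiner exists for every positive even twist and every
rank. It is unique up to a factor, except at twists $4$ and $6$.

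\begin{thebibliography}{99}

\bibitem{NRW} C.~Neumann, K.-H.~Rehren, L.~Wallenhorst, New methods in
conformal partial wave analysis, contribution to the proceedings of ``Lie
Theory and Applications in Physics'' (LT-9), Varna, 2011.

\bibitem{Ros} V.~Rosenhaus, Multipoint conformal blocks in the comb channel,
arXiv:1810.03244.

\bibitem{FMS} J.-F.~Fortin, W.-J.~Ma, W.~Skiba, All global one- and
two-dimensional higher-point conformal blocks, arXiv:2009.07674.

\bibitem{AHHW} M.~Ammon, J.~Hollweck, T.~H\"ossel, K.~W\"olfl, Conformal blocks
in two and four dimensions from oscillator representations, arXiv:2406.19436.

\bibitem{FKPRR} A.L.~Fitzpatrick, J.~Kaplan, J.~Penedones, S.~Raju,
B.C.~van~Rees, A natural language for AdS/CFT correlators, arXiv:1107.1499.

\bibitem{OR} V.~Ovsienko, P.~Redou, Conformally invariant differential
operators on tensor densities, arXiv:math/0104232.

\bibitem{KP} T.~Kobayashi, M.~Pevzner, Differential symmetry breaking
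operators I, II, arXiv:1301.2111.

\bibitem{Pen} J.~Penedones, Writing CFT correlation functions as AdS scattering
amplitudes, arXiv:1011.1485.

\bibitem{CLY} J.S.~Case, Y.-J.~Lin, W.~Yuan, Curved versions of the
Ovsienko--Redou operators, arXiv:2206.02476.

\bibitem{SW} E.M.~Stein, G.~Weiss, {\it Introduction to Fourier Analysis on
Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Weyl} H.~Weyl, {\it The Classical Groups}, Princeton University Press,
1946.

\end{thebibliography}

\end{document}
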